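\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Normal approximation under moment conditions via a maximum principle for the Stein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}A short, self-contained proof is given of Gaunt's bound for the normal approximation of a sum of independent random variables in terms of the discrepancies between their first $p$ moments and the normal moments. The difficult step is to bound a derivative of the solution of the Stein equation by the derivative of the test function two orders lower. We do this by evaluating one identity at the maximum of an auxiliary function. The argument treats all orders at once and gives Daly's sharp constant $2$, without any use of the Mills ratio or its derivatives.
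\end{abstract}

\noindent\textbf{AMS 2020 Subject Classification:} 60F05

\section{Introduction}

Stein's method \cite{stein72} compares a random variable $W$ with $Z\sim N(0,1)$ through the equation
\begin{equation}\label{stein}f''(w)-wf'(w)=h(w)-\Phi h,
\end{equation}
in which $h$ is a test function and $\Phi h=\E h(Z)$. If $f$ solves (\ref{stein}), then the error $\E h(W)-\Phi h$ equals $\E[f''(W)-Wf'(W)]$. For a sum of independent random variables, Taylor's theorem bounds this expectation in terms of the derivatives of $f$.

In this way Gaunt \cite[Theorem 3.1]{gaunt16} obtained an explicit bound on the error for a standardised sum of $n$ independent terms. When the terms are identically distributed and share their first $p$ moments with $Z$, the bound has order $n^{-(p-1)/2}$; the case $p=3$ had been treated by Goldstein and Reinert \cite{gr97}. The theorem rests on three estimates, which in their sharp form (see \cite{gaunt24}) read
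\begin{equation}\label{three}\|f^{(k)}\|\leq\frac{\|h^{(k)}\|}{k},\qquad \|f^{(k+1)}\|\leq\frac{\Gamma(\frac{k+1}{2})}{\sqrt2\,\Gamma(\frac k2+1)}\|h^{(k)}\|,\qquad \|f^{(k+2)}\|\leq2\|h^{(k)}\|.
\end{equation}
The first \cite{barbour90,gr96} and the second \cite{gaunt16} follow quickly from the form of the solution used by Barbour \cite{barbour90} and G\"otze \cite{gotze},
\begin{equation}\label{soln}f(w)=-\int_0^1[\E h(Y_t)-\Phi h]\,\frac{\mathrm{d}t}{t},\qquad Y_t=tw+\sqrt{1-t^2}\,Z.
\end{equation}
The third does not follow in the same way, since moving two derivatives onto the density of $Y_t$ produces the non-integrable factor $(1-t^2)^{-1}$.

This third estimate is where the work lies. It is due to Stein \cite{stein86} for $k=1$, and Barbour \cite{barbour86} proved it for general $k$ with a constant depending on $k$. Daly \cite{daly} obtained the constant $2$ for all $k\geq1$. He derived a formula for $f^{(k+2)}-h^{(k)}$ as a sum of two integrals, whose kernels are built from higher derivatives of the Mills ratio, and then bounded these integrals. Rapin and Swan \cite{rs} have recently recovered (\ref{three}) from a general calculus of such kernels, together with identities for iterated tails and Mills ratios. Gaunt \cite{gaunt16} states the estimate with constant $3$. His route passes through a weighted bound whose constant needs correcting (see Remark \ref{weighted}), although the estimate itself is true by Daly's result.

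In this paper we prove the third estimate without finding any integral formula for $f^{(k+2)}$. The Stein equation alone shows that, wherever $h^{(k)}-f^{(k+2)}$ is stationary, it is a convex combination of $h^{(k)}$ and $-kf^{(k)}$. Both are bounded by $\|h^{(k)}\|$, and so the third estimate in (\ref{three}) follows from the first. This argument is our contribution, and we have not found it in the literature; the inequalities themselves are known. Repeated differentiation of the Stein equation is also used in \cite{gaunt16} and is developed systematically by D\"obler, Gaunt and Vollmer \cite{dgv}, where the resulting terms are bounded separately. To make sure that a maximum is attained we subtract a small quadratic, a standard device for maximum principles on unbounded domains.

Section 2 contains complete proofs of all three estimates. In Section 3 we deduce Gaunt's theorem, with $2$ in place of his constant $3$ (Theorem \ref{main}), by a compact form of his Taylor expansion. None of the results cited above is assumed.

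\vspace{3mm}

\emph{Notation.} We write $\|\cdot\|$ for the supremum norm on $\mathbb{R}$, and $h^{(0)}=h$. The class $C_b^m(\mathbb{R})$ consists of the $m$ times differentiable functions $h$ for which $h,h',\ldots,h^{(m)}$ are bounded. The letter $f$ always denotes the function (\ref{soln}).

\section{Bounds for derivatives of the solution via a maximum principle}

We first record the two easy estimates. Their proofs are the known ones \cite{barbour90,gaunt16,gr96}; for the second, see also Chatterjee and Meckes \cite{cm}.

\begin{lemma}\label{easy}Let $m\geq1$ and $h\in C_b^m(\mathbb{R})$. Then $f$ is $m+2$ times differentiable and solves (\ref{stein}), and the first two inequalities in (\ref{three}) hold for $1\leq k\leq m$.
\end{lemma}

\begin{proof}The integral (\ref{soln}) converges because $h$ is Lipschitz and $|Y_t-Z|\leq t(|w|+|Z|)$. For $1\leq k\leq m$, dominated convergence gives
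\begin{align}\label{d1}f^{(k)}(w)&=-\int_0^1t^{k-1}\,\E h^{(k)}(Y_t)\dd t,\\
\label{d2}f^{(k+1)}(w)&=-\int_0^1\frac{t^k}{\sqrt{1-t^2}}\,\E[Zh^{(k)}(Y_t)]\dd t,
\end{align}
where (\ref{d2}) comes from (\ref{d1}) on differentiating the $N(tw,1-t^2)$ density of $Y_t$ in $w$. The two inequalities follow, since $\E|Z|=\sqrt{2/\pi}$ and
\[\int_0^1\frac{t^k}{\sqrt{1-t^2}}\dd t=\frac{\sqrt{\pi}\,\Gamma(\frac{k+1}2)}{2\,\Gamma(\frac k2+1)}.\]
Taking $k=1$ in (\ref{d1}) and (\ref{d2}), we find that
\[f''(w)-wf'(w)=\E\int_0^1\Big(w-\frac{tZ}{\sqrt{1-t^2}}\Big)h'(Y_t)\dd t=\E[h(Y_1)-h(Y_0)]=h(w)-\Phi h.\]
Finally, $f''=wf'+h-\Phi h$ is $m$ times differentiable, because $f'$ and $h$ are.
\end{proof}

We now come to the main step.

\begin{proposition}\label{key}Let $m\geq1$ and $h\in C_b^m(\mathbb{R})$. Then
\[\|f^{(k+2)}\|\leq\sup h^{(k)}-\inf h^{(k)}\leq2\|h^{(k)}\|,\qquad 0\leq k\leq m.\]
\end{proposition}

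\begin{proof}Put $v=h^{(k)}-f^{(k+2)}$ and $M=\sup h^{(k)}$. It suffices to prove that $v\leq M$. Indeed, the same result for $-h$ then gives $v\geq\inf h^{(k)}$, so that $f^{(k+2)}(w)$ is the difference of two points of $[\inf h^{(k)},\sup h^{(k)}]$.

Let $a=\Phi h$ if $k=0$, and $a=-kf^{(k)}$ if $k\geq1$. In both cases $a$ is an average of values of $h^{(k)}$ (see (\ref{d1})), so $a\leq M$. Differentiating (\ref{stein}) $k$ times, and then differentiating the resulting expression for $v$, gives
\begin{equation}\label{v}v=a-wf^{(k+1)},\qquad v'=-(k+1)f^{(k+1)}-wf^{(k+2)}.
\end{equation}
Hence
\begin{equation}\label{identity}wv'=(k+1)(v-a)+w^2(v-h^{(k)})\geq(k+1+w^2)(v-M).
\end{equation}

Let $\delta>0$. By (\ref{v}) and Lemma \ref{easy}, $v$ grows at most linearly, so $v(w)-\delta w^2$ attains its maximum at some point $w_0$. There $v'(w_0)=2\delta w_0$, and (\ref{identity}) shows that, for every $w$,
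\[v(w)-\delta w^2\leq v(w_0)\leq M+\frac{2\delta w_0^2}{k+1+w_0^2}\leq M+2\delta.\]
Letting $\delta\to0$ gives $v(w)\leq M$.
\end{proof}

The following remark is not needed for Section 3.

\begin{remark}\label{weighted}Since $a$ and $v$ both take values in $[\inf h^{(k)},\sup h^{(k)}]$, equation (\ref{v}) also gives $\|wf^{(k+1)}(w)\|\leq2\|h^{(k)}\|$. In \cite[Lemma 2.5]{gaunt16} this is stated for $k\geq1$ with constant $1$, but the constant $2$ is already necessary for $k=1$. To see this, fix $b>0$ and take $h_j\in C_b^1(\mathbb{R})$ with $h_j'(x)=\mathrm{e}^{-x^2/j}\tanh(j(x-b))$. Then $\|h_j'\|\leq1$ and $h_j'(x)\to\operatorname{sgn}(x-b)$. Let $f_j$ be the corresponding solutions and $\phi$ the density of $Z$. From (\ref{d2}), the identity $\E[Z\operatorname{sgn}(Z-c)]=2\phi(c)$ and the substitution $s=\sqrt{(1-t)/(1+t)}$, we obtain
\[\lim_{j\to\infty}|bf_j''(b)|=4b\int_0^1\frac{1-s^2}{(1+s^2)^2}\,\phi(bs)\dd s,\]
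which tends to $2$ as $b\to\infty$. With the corrected constant, the triangle inequality used in \cite[Proposition 2.6]{gaunt16} gives only $\|f^{(k+2)}\|\leq4\|h^{(k)}\|$. We avoid this loss by keeping $a$ and $wf^{(k+1)}$ together.
\end{remark}

\section{The matching moments limit theorem}

Theorem 3.1 of \cite{gaunt16} is the following statement with the larger quantity $3\|h^{(k-1)}\|$ as the first entry of $N_k$.

\begin{theorem}\label{main}Fix an integer $p\geq1$ and $h\in C_b^{p+1}(\mathbb{R})$. Suppose that $X_1,\ldots,X_n$ are independent and have finite absolute moments of order $p+1$. Write $W=n^{-1/2}\sum_{i=1}^nX_i$, $\epsilon_{i,k}=\E X_i^k-\E Z^k$ and
\[N_k=\min\bigg\{2\|h^{(k-1)}\|,\ \frac{\Gamma(\frac{k+1}{2})\|h^{(k)}\|}{\sqrt2\,\Gamma(\frac k2+1)},\ \frac{\|h^{(k+1)}\|}{k+1}\bigg\},\qquad1\leq k\leq p.\]
Then
\begin{align}|\E h(W)-\Phi h|&\leq\frac{\|h'\|}{\sqrt n}\sum_{i=1}^n|\epsilon_{i,1}|+\sum_{i=1}^n\sum_{k=1}^{p-1}\frac{N_k}{k!\,n^{(k+1)/2}}|k\epsilon_{i,k-1}-\epsilon_{i,k+1}|\nonumber\\
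\label{bound}&\quad+\frac{N_p}{n^{(p+1)/2}}\sum_{i=1}^n\bigg(\frac{\E|X_i|^{p-1}}{(p-1)!}+\frac{\E|X_i|^{p+1}}{p!}\bigg).
\end{align}
\end{theorem}

\begin{proof}Define
\[q_i(x)=\E f'\bigg(\frac{x+\sum_{j\neq i}X_j}{\sqrt n}\bigg),\qquad L_i(q)=\E[q'(X_i)-X_iq(X_i)].\]
Lemma \ref{easy} and Proposition \ref{key} give $\|q_i\|\leq\|h'\|$ and
\[\|q_i^{(k)}\|\leq n^{-k/2}\|f^{(k+1)}\|\leq n^{-k/2}N_k,\qquad 1\leq k\leq p.\]
By independence, $L_i(q_i)=\E[n^{-1/2}f''(W)-X_if'(W)]$, and so (\ref{stein}) yields
\begin{equation}\label{sum}\E h(W)-\Phi h=\frac1{\sqrt n}\sum_{i=1}^nL_i(q_i).
\end{equation}
Write $q_i(x)=\sum_{k=0}^{p-1}q_i^{(k)}(0)x^k/k!+r_i(x)$. Taylor's theorem, applied to $q_i$ and to $q_i'$, gives
\[|r_i(x)|\leq\frac{N_p}{n^{p/2}}\frac{|x|^p}{p!},\qquad|r_i'(x)|\leq\frac{N_p}{n^{p/2}}\frac{|x|^{p-1}}{(p-1)!}.\]
Now $L_i(1)=-\epsilon_{i,1}$, and $L_i(x^k)=k\epsilon_{i,k-1}-\epsilon_{i,k+1}$ for $1\leq k\leq p-1$, because $\E Z^{k+1}=k\E Z^{k-1}$. As $L_i$ is linear,
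\begin{align*}|L_i(q_i)|&\leq\|h'\||\epsilon_{i,1}|+\sum_{k=1}^{p-1}\frac{N_k}{k!\,n^{k/2}}|k\epsilon_{i,k-1}-\epsilon_{i,k+1}|\\
&\quad+\frac{N_p}{n^{p/2}}\bigg(\frac{\E|X_i|^{p-1}}{(p-1)!}+\frac{\E|X_i|^{p+1}}{p!}\bigg).
\end{align*}
Substituting this into (\ref{sum}) proves (\ref{bound}).
\end{proof}

When the moments match, only the last sum in (\ref{bound}) survives, and we recover the rate of \cite[Corollary 3.2]{gaunt16}.

\begin{corollary}In the setting of Theorem \ref{main}, suppose also that the $X_i$ are identically distributed, with $\E X_1^k=\E Z^k$ for $1\leq k\leq p$. Then
\[|\E h(W)-\Phi h|\leq\frac{N_p}{n^{(p-1)/2}}\bigg(\frac{\E|X_1|^{p-1}}{(p-1)!}+\frac{\E|X_1|^{p+1}}{p!}\bigg).\]
\end{corollary}

\end{document}
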